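\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Global Dynamics of Dipole Cosmology in $f(Q)$-gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the future evolution of a tilted perfect fluid, $p=w\rho$ with $0\leq w<1$, in symmetric teleparallel $f(Q)$-gravity, for the Kantowski-Sachs geometry and the Bianchi types I--VII. The results are global, and they hold for every $f$ whose scalar potential is positive and has bounded logarithmic slope. Every Kantowski-Sachs solution tends to the de Sitter universe, to the Nariai universe (for data of measure zero), or to a Kasner-like state in which $df/dQ$ runs to zero or infinity. In the Bianchi geometries only the first and the last occur. The Kasner-like states are not solutions of STEGR, and they attract open sets of initial data. They include big rips and anisotropic power-law inflation with extreme tilt. Hence the dipole model does not always end on a vacuum solution of STEGR, as had been concluded, and the Kasner attractor proposed for it is never reached. We give explicit conditions on the initial data for isotropization. For $f\propto|Q|^{\alpha}$ with positive potential, Wald's no-hair theorem holds in the tilted Bianchi I geometry if and only if $1/2\leq\alpha<1$.
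\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}

According to the cosmological principle, the universe has no preferred place and no preferred direction on large scales. A dynamical explanation of this property requires that isotropy be reached from anisotropic initial conditions. In General Relativity, Wald \cite{wald} proved that a positive cosmological constant drives every initially expanding Bianchi universe, except possibly type IX, to the de Sitter solution.

A simple way to single out a direction is to let matter flow relative to the homogeneous hypersurfaces. These tilted models were introduced by King and Ellis \cite{ke}. Their dynamics was studied in \cite{hw,ch}, and they have recently been applied to the cosmic dipole \cite{kms}. Goliath and Ellis \cite{ge} described the Kantowski-Sachs state space with a cosmological constant. They also showed, for Bianchi V, that the tilt survives the de Sitter expansion when $w\geq1/3$; see \cite{fmo} for recent work.

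In the symmetric teleparallel equivalent of General Relativity (STEGR) and in its extension $f(Q)$-gravity \cite{bhk,rev}, the metric is accompanied by a flat and symmetric connection. The connections with the Kantowski-Sachs symmetries were found by Dimakis et al.\ \cite{drpc}. For one of the two families, they observed that a solution different from General Relativity requires matter with a non-diagonal energy-momentum tensor. Paliathanasis \cite{dip} supplied this term with tilted dust and studied the stationary points for a power-law $f$. He concluded that the evolution always ends on a vacuum solution of STEGR, either de Sitter or Kasner.

Other phase-space studies of anisotropic $f(Q)$ models concern untilted matter or vacuum \cite{mil,pl,mcd}. The closest to ours is that of Paliathanasis and Leon \cite{pl}. In the vacuum Bianchi I geometry they found power laws that obey no Kasner relation, together with the corresponding surface of stationary points. For isotropic models, sudden singularities were found in \cite{gjp} and nonsingular solutions in \cite{ayu}. A list of stationary points does not by itself decide where a given solution goes, and we know of no global result for the dipole model.

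In this work we classify the future behaviour of all tilted solutions for the connection of \cite{dip}. We pass from dust to $0\leq w<1$, from power laws to a wide class of functions $f$, and from the Kantowski-Sachs geometry to the Bianchi types I--VII. The de Sitter attractor of \cite{dip} is confirmed, and an explicit part of its basin is given. The Kasner attractor is not confirmed. Its place is taken by a two-parameter family of attractors outside STEGR, which have the form of the power laws of \cite{pl}. We prove that they are the only generic alternative to de Sitter, and we find which exponents occur.

The paper is organized as follows. Section \ref{sec2} fixes the theory and the class of functions $f$. The geometries and their field equations are given in Section \ref{sec3}. In Section \ref{sec4} we add the tilted fluid and reduce the equations. Section \ref{sec5} contains the theorems and their proofs, and Section \ref{sec6} our conclusions.

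\section{$f(Q)$-gravity}
\label{sec2}

Let $\Gamma$ be a flat symmetric connection, and let a ring denote Levi-Civita quantities. Put $L^{\lambda}{}_{\mu\nu}=\Gamma^{\lambda}{}_{\mu\nu}-\mathring{\Gamma}^{\lambda}{}_{\mu\nu}$, with traces $\bar{L}_{\mu}=L^{\sigma}{}_{\sigma\mu}$ and $\hat{L}^{\lambda}=g^{\mu\nu}L^{\lambda}{}_{\mu\nu}$. In the conventions of \cite{drpc,dip}, the nonmetricity conjugate and the nonmetricity scalar are
\begin{equation}
2P^{\lambda}{}_{\mu\nu}=-L^{\lambda}{}_{\mu\nu}+\tfrac12(\hat{L}^{\lambda}-\bar{L}^{\lambda})g_{\mu\nu}+\delta^{\lambda}_{(\mu}\bar{L}_{\nu)},\qquad
Q=\mathring{R}+\mathring{\nabla}_{\lambda}(\hat{L}^{\lambda}-\bar{L}^{\lambda}).
\label{PQ}
\end{equation}

The action is $\frac12\int\sqrt{-g}\,f(Q)\,d^4x$ plus minimally coupled matter. We take $f$ of class $C^3$ on an open interval where $f_Q>0$ and $f_{QQ}\neq0$. The scalar field description \cite{mini} uses
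\begin{equation}
\phi=f_Q\in I,\qquad U(\phi)=\tfrac12(Qf_Q-f),\qquad \lambda(\phi)=\frac{\phi U_{\phi}}{U},
\end{equation}
where $I$ is the range of $f_Q$. Then $Q=2U_\phi$, and the potential of \cite{dip} is $V=-2U$. The field equations are \cite{drpc}
\begin{equation}
\phi\,\mathring{G}_{\mu\nu}+Ug_{\mu\nu}+2P^{\lambda}{}_{\mu\nu}\partial_{\lambda}\phi=T_{\mu\nu},\qquad \mathring{\nabla}^{\mu}T_{\mu\nu}=0.
\label{fe}
\end{equation}
The equation of the connection follows from these by the Bianchi identity \cite{gjp}. For constant $\phi$ they are the equations of STEGR with cosmological constant $U/\phi$.

We call $f$ \emph{admissible} if $I=(0,\infty)$, $U>0$, and $\lambda$ is bounded. This class contains every power law $f\propto|Q|^{\alpha}$, $\alpha\neq0,1$, with positive potential, for which $\lambda=\alpha/(\alpha-1)$. It also contains $f=Q-2\Lambda_0+\epsilon Q^2$ with $\Lambda_0,\epsilon>0$, for which $U=\Lambda_0+(\phi-1)^2/(8\epsilon)$.

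\section{Kantowski-Sachs and Bianchi geometries}
\label{sec3}

We write $ds^2=-dt^2+h_{ij}dx^idx^j$ with $x^i=(r,y^1,y^2)$. Let $D_i$ and $R$ be the covariant derivative and scalar curvature of $h$. The expansion tensor is $\Theta_{ij}=\frac12\dot{h}_{ij}$, with trace $\theta=3H=\dot{v}/v$, where $v$ is the volume factor. The shear scalar is defined by $\Theta_{ij}\Theta^{ij}=\frac13\theta^2+2\sigma^2$. We consider two families of metrics.

The first is locally rotationally symmetric (LRS),
\begin{equation}
h=A(t)^2dr^2+B(t)^2q_{ab}\,dy^ady^b,\qquad v=AB^2,\qquad R=2k/B^2,
\label{lrs}
\end{equation}
where $q$ has constant curvature $k$. The values $k=1,0,-1$ give Kantowski-Sachs, Bianchi I and Bianchi III. We set $H_1=\dot{A}/A$ and $H_2=\dot{B}/B$.

In the second family $k=0$, $q_{ab}=\delta_{ab}$, and $h$ is any metric invariant under
\begin{equation}
(r,y)\mapsto(r+r_0,\;e^{r_0J}y+y_0),
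\label{group}
\end{equation}
with $J$ a fixed real $2\times2$ matrix. This covers the Bianchi types I--VII. Put $\chi=\operatorname{tr}J$, so that class A is $\chi=0$; for the LRS family we also set $\chi=0$. Since $\sqrt{\det h}\propto ve^{-\chi r}$, an invariant vector field has divergence $D_iY^i=-\chi Y^r$. Let $\tilde{J}$ be the orthonormal-frame matrix of the adjoint action of the unit normal to the planes $r=\mathrm{const}$. Then $R=-(\operatorname{tr}\tilde{J})^2-\operatorname{tr}(\tilde{J}_{\rm sym}^2)$, and hence
\begin{equation}
R\leq-\chi^2h^{rr}\leq0.
\label{Rneg}
\end{equation}

For both families we take the connection of \cite{drpc,dip},
\begin{gather}
\Gamma^t{}_{tt}=\gamma_2,\qquad \Gamma^r{}_{tt}=\frac{\dot{\gamma}-\gamma\gamma_2+\gamma^2}{c_1},\qquad \Gamma^r{}_{tr}=\gamma,\qquad \Gamma^a{}_{tb}=\gamma\delta^a_b,\nonumber\\
\Gamma^r{}_{rr}=c_1,\qquad \Gamma^a{}_{rb}=c_1\delta^a_b,\qquad \Gamma^r{}_{ab}=-\frac{k}{c_1}q_{ab},\qquad \Gamma^a{}_{bc}=\mathring{\Gamma}^a{}_{bc}(q),
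\label{con}
\end{gather}
with functions $\gamma(t),\gamma_2(t)$ and a constant $c_1\neq0$. For $k=0$ it is invariant under translations of $r$ and under all affine maps of $y$, so it has the symmetry (\ref{group}) for every $J$. The spatial part of $\bar{L}$ is the time-independent one-form
\begin{equation}
\omega=(3c_1+\chi)\,dr,
\end{equation}
which we assume to be nonzero. It is the dipole of the connection.

\subsection{Field equations}

Let $\phi=\phi(t)$, $E=T_{tt}$, $S_{ij}=T_{ij}$ and $S=S^i{}_i$. From (\ref{con}) we have $L^t{}_{tt}=\gamma_2$, $L^t{}_{ti}=0$, $L^t{}_{ij}=-\Theta_{ij}$, $\bar{L}_t=\gamma_2+3\gamma-\theta$ and $\hat{L}^t=-\gamma_2-\theta$. Then (\ref{PQ}) gives
\begin{gather}
2P^t{}_{tt}=\tfrac32\gamma,\qquad 2P^t{}_{ti}=\tfrac12\omega_i,\qquad 2P^t{}_{ij}=\Theta_{ij}+(\tfrac32\gamma-\theta)h_{ij},\\
Q=\hat{Q}+D_i\hat{L}^i,\qquad \hat{Q}=R+2\sigma^2-\tfrac23\theta^2+3(\dot{\gamma}+\theta\gamma)-D^i\omega_i.
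\end{gather}
The $tt$, $ti$ and trace-reversed $ij$ components of (\ref{fe}) are
\begin{align}
\phi\left(\tfrac13\theta^2-\sigma^2+\tfrac12R\right)+\tfrac32\gamma\dot{\phi}&=U+E,\label{ham}\\
\phi D^j\Theta_{ij}+\tfrac12\dot{\phi}\,\omega_i&=T_{ti},\label{mom}\\
v^{-1}\left(v\phi\,\Theta^i{}_j\right)^{\cdot}+\phi R^i{}_j&=S^i{}_j+\left(U+\tfrac12(E-S)\right)\delta^i_j.\label{evo}
\end{align}

The divergence of the left side of (\ref{fe}) has spatial part $-\omega_i(v\dot{\phi})^{\cdot}/(2v)$. Its time part is, up to sign, $3\gamma(v\dot{\phi})^{\cdot}/(2v)+\frac12\dot{\phi}(\hat{Q}-2U_\phi)$. Both must vanish, so
\begin{equation}
v\dot{\phi}=C=\mathrm{const},\qquad \hat{Q}=2U_\phi\quad\text{if }C\neq0.
\label{cons}
\end{equation}
For $C=0$ the metric obeys the equations of STEGR. From now on $C\neq0$.

Equation (\ref{evo}), the relation $v\dot\phi=C$ and the matter equations form a closed system that does not contain $\gamma$. Given a solution of this system, define $\gamma$ by (\ref{ham}). The two divergence identities then show that (\ref{mom}) is preserved and that $\hat{Q}=2U_\phi$. Thus (\ref{ham}) determines the connection and puts no restriction on the initial data.

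It remains to impose $Q=2U_\phi$, that is, $D_i\hat{L}^i=0$. This is an identity for $\chi=0$. For $\chi\neq0$ it reads $\Gamma^r{}_{tt}=(c_1-\chi)h^{rr}$ and fixes $\gamma_2$, which occurs in no other equation, wherever $\gamma\neq0$. By a solution we mean a maximally extended solution of the closed system that satisfies (\ref{mom}). In class B the coefficient $\gamma_2$ may be singular at zeros of $\gamma$.

\section{Dipole Cosmology}
\label{sec4}

The matter is a perfect fluid with $\rho>0$ and $p=w\rho$, where $0\leq w<1$. Its tilt $\beta$ is defined by $u^t=\cosh\beta$. Thus $E=\rho+(1+w)\rho\sinh^2\beta$ and $S=3w\rho+(1+w)\rho\sinh^2\beta$. With $n=\rho^{1/(1+w)}$, the current $nu^\mu$ is conserved. Therefore
\begin{equation}
\cN=vn\cosh\beta\quad\text{obeys}\quad \dot{\cN}=\chi\frac{u^r}{u^t}\cN,\qquad\text{and}\qquad E\geq(\cN/v)^{1+w}\cosh^{1-w}\beta.
\label{num}
\end{equation}

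We introduce the time $\tau$ by $dt=v\phi\,d\tau$, and a prime denotes $d/d\tau$. By (\ref{cons}),
\begin{equation}
\phi=\phi_0e^{C\tau}.
\end{equation}
This choice is related to the use of $Q$ as a time variable in \cite{flrw}. We define
\begin{gather}
X=(\ln v)',\qquad \Pi=\tfrac32v\phi\gamma,\qquad W=v^2\phi U,\qquad \cR=-v^2\phi^2R,\nonumber\\
\cE=v^2\phi E,\qquad M=\tfrac12(1-w)v^2\phi\rho,\qquad \cT=(1+w)v^2\phi\rho\sinh^2\beta,
\end{gather}
which satisfy
\begin{equation}
(1-w)\cE\leq2M+\cT\leq\cE,\qquad (\ln|W|)'=2X+(1+\lambda)C.
\label{ineq}
\end{equation}
The trace of (\ref{evo}), the constraint (\ref{ham}), and the relation $\hat{Q}=2U_\phi$ combined with (\ref{ham}) become
\begin{align}
X'&=3W+3M+\cT+\cR,\label{X}\\
\tfrac13X^2+C\Pi&=(v\phi\sigma)^2+W+\cE+\tfrac12\cR,\label{C}\\
\Pi'&=(1+\lambda)W+\cE+\cR+\tfrac12v^2\phi^2D^i\omega_i.\label{Pi}
\end{align}
In General Relativity the Hamiltonian constraint bounds the shear by the expansion. Here it contains the extra term $C\Pi$, which can have either sign. The main step in our proofs is that (\ref{Pi}) bounds $\Pi$ \emph{linearly} by the expansion rates, while the constraint is quadratic in them.

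In the LRS geometries the flow is along $r$, and $D^i\omega_i=0$. Put $X_1=(\ln A)'$, $X_2=(\ln B)'$ and $K=k\phi^2A^2B^2=-\cR/2$. Equations (\ref{evo}) and (\ref{ham}) and the conservation of energy give
\begin{gather}
X_1'=W+M+\cT,\qquad X_2'=W+M-K,\label{X12}\\
X_2(2X_1+X_2)+K+C\Pi=W+\cE,\label{C12}\\
\cE'=C\cE+2MX_1+2(2M+\cT)X_2,\qquad K'=2(X_1+X_2+C)K.\label{EK}
\end{gather}

The LRS fluid equations can be integrated. The quantity $\cN$ is constant, and so is the momentum $vT^t{}_r$. Hence $j=An^w\sinh\beta$ is constant, and with (\ref{mom}) we obtain
\begin{equation}
\frac{\sinh\beta}{\cosh^w\beta}=\frac{j}{\cN^w}\frac{v^w}{A},\qquad \tfrac32c_1C=-(1+w)\cN j.
\label{tilt}
\end{equation}
So $C\neq0$ exactly when the fluid is tilted, and the direction of the flow decides whether $\phi$ increases or decreases. The LRS initial data $(A,B,H_1,H_2,\phi,\rho,\beta)$, with $\beta\neq0$, are otherwise unconstrained. Open and null sets of LRS data refer to this space.

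We need two estimates. Here and below $c$ is a positive constant that may change from line to line. We have $v^2\rho\cosh^{1+w}\beta=\cN^{1+w}v^{1-w}$ and $v^2\rho|\sinh\beta|\cosh\beta=\cN|j|B^2$, so
\begin{equation}
c^{-1}\cE\leq\phi\,(v^{1-w}+B^2)\leq c\,\cE,\qquad M\leq c\,\phi\,v^{1-w}.
\label{est}
\end{equation}
Next, the logarithmic derivative of $\sinh\beta/\cosh^w\beta$ has modulus at least $(1-w)|\coth\beta|$. It follows from (\ref{tilt}) that $\beta$ is a smooth function of $(A,B)$, and that
\begin{equation}
\ln M\ \text{and}\ \ln\cT\ \text{have bounded gradients with respect to }(\ln A,\ln B).
\label{grad}
\end{equation}

\section{Asymptotic solutions}
\label{sec5}

Let $t_+$ and $\tau_+$ be the future ends of a solution. Since $\phi$ is monotone, it has a limit $\phi_\infty\in[0,\infty]$. When $\phi_\infty\in I$ we write $\Lambda=U(\phi_\infty)/\phi_\infty$, and $H_\infty=\sqrt{\Lambda/3}$ if $\Lambda>0$. We distinguish three end states.

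\begin{itemize}
\item \textbf{De Sitter.} Here $t_+=\infty$, $\phi_\infty\in I$, $H\to H_\infty>0$ and $\sigma\to0$, and $e^{-2H_\infty t}h_{ij}$ converges to a positive definite metric.

\item \textbf{Nariai.} Here $k=1$, $t_+=\infty$, $\phi_\infty\in I$, $H_1\to\sqrt{\Lambda}$, $H_2\to0$ and $B\to\Lambda^{-1/2}$.

\item \textbf{Kasner-like.} Here $\tau_+=\infty$, so $\phi_\infty$ is $0$ or $\infty$, and $W$, $\cE$, $\cR$ are integrable in $\tau$. Consequently $\phi H/\dot{\phi}=X/(3C)$ has a finite limit. In the LRS case $(X_1,X_2)$ has a finite limit $(s_1,s_2)$.
\end{itemize}

We shall twice use an elementary fact:
\begin{equation}
\text{if }y''\geq e^y/c\text{ and }y'>0,\text{ then }y\text{ exists only for a finite time.}
\label{blow}
\end{equation}
Indeed, $y'^2\geq2(e^y-e^{y_0})/c$, so $\int dy/y'$ converges.

\subsection{Kantowski-Sachs geometry}

\begin{theorem}\label{thKS}
Consider the tilted Kantowski-Sachs model.
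\begin{enumerate}
\item[(i)] If $f$ is admissible, every solution ends in the de Sitter, the Nariai or the Kasner-like state.
\item[(ii)] For any $f$, if $\phi_\infty\in I$ then $U(\phi_\infty)\geq0$. If moreover $U(\phi_\infty)>0$, the end state is de Sitter or Nariai.
\item[(iii)] The initial data that lead to the Nariai state have Lebesgue measure zero.
\end{enumerate}
\end{theorem}

\begin{proof}
In Steps 1--5 we assume either that $f$ is admissible, or that $\phi_\infty\in I$ and $U(\phi_\infty)>0$. In both cases $U>0$ and $\lambda$ is bounded on a final interval, to which we restrict. There $X_1$ and $X_1-X_2$ are increasing, because $(X_1-X_2)'=\cT+K$.

\emph{Step 1. If $X_1$ is bounded, the solution is Kasner-like.} In this case $W$, $M$, $\cT$, and hence $\cE$, are integrable. If $K$ were not integrable, then $X_2\to-\infty$. By (\ref{EK}) we would eventually have $K'\leq-K$, which is a contradiction. So $K$ is integrable and $X_2$ converges. If $\tau_+$ were finite, then $\phi_\infty\in I$, the variables $\ln A,\ln B,X_1,X_2$ would have finite limits, and the solution would extend. Hence $\tau_+=\infty$.

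In Steps 2--5 we suppose that $X_1\to\infty$.

\emph{Step 2. Bound on $\Pi$.} By (\ref{ineq}), (\ref{Pi}) and (\ref{X12}), we have $|\Pi'|\leq c\,[X_1'+(X_1-X_2)']$. Therefore, eventually,
\begin{equation}
|C\Pi|\leq c_0(X_1+|X_2|),\qquad X_2\leq X_1+c_0,
\label{lin}
\end{equation}
for a constant $c_0$. Then $(\ln W)'$ and $(\ln\cE)'$ are at most $cX_1$, so $X_1'\leq W+\cE\leq cA^c$. If $A$ were bounded, $\tau_+$ would be finite and $X_1$ would be bounded. Hence $A\to\infty$.

\emph{Step 3. $X_2$ is bounded below.} We eliminate $W-K$ from (\ref{X12}) with (\ref{C12}), and use $M\leq\cE$:
\begin{equation}
X_2'\leq X_2(2X_1+X_2)+c_0(X_1+|X_2|).
\label{trap}
\end{equation}
Fix $b>c_0$. At $X_2=-b$ the right side equals $-(2b-c_0)X_1+b^2+c_0b$, which is negative at late times. So $X_2$ cannot then cross the level $-b$ upwards. Thus, if $X_2$ is unbounded below, $X_2\to-\infty$.

Suppose that this happens. Dividing (\ref{trap}) by $X_2$ gives $(\ln|X_2|)'\geq2X_1+X_2-o(X_1)$. With (\ref{EK}),
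\[
\left(\ln(X_2^2/K)\right)'\geq2X_1-o(X_1)\geq X_1,
\]
so $K/X_2^2\leq c/A\to0$. Now divide (\ref{C12}) by $X_2^2$. Its right side is positive, and (\ref{lin}) gives $(2-o(1))X_1/|X_2|\leq1+o(1)$. Thus eventually $X_1\leq|X_2|$, that is, $X_1+2X_2\leq X_2$. It follows that $(\ln W)'\leq2X_2+c$ and $(\ln\cE)'\leq(1-w)X_2+C$. Both tend to $-\infty$, so $W$ and $\cE$ are integrable. This contradicts $X_1\to\infty$.

\emph{Step 4. The proper time is infinite.} By Step 3, eventually $(\ln W)'\geq X_1$, so $(\ln A)''\geq A/c$. By (\ref{blow}), $\tau_+<\infty$. Hence $\phi_\infty\in I$, and $B$ is bounded away from zero. From (\ref{ineq}) and (\ref{EK}) we get $(\ln E)'\leq-X_1+c$. Therefore $E$, $1/v$ and $\dot{\phi}$ are $O(1/A)$, and $-c/A\leq H_2\leq H_1+c/A$.

The first equation of (\ref{X12}) reads
\begin{equation}
\dot{H}_1+(H_1+2H_2+\dot{\phi}/\phi)H_1=U/\phi+O(E).
\label{H1}
\end{equation}
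So there is a function $\varepsilon\to0$ with
\[
\Lambda-\varepsilon-(3H_1+\varepsilon)H_1\leq\dot{H}_1\leq\Lambda+\varepsilon-(H_1-\varepsilon)H_1.
\]
The upper bound shows that $H_1$ is bounded. Since $A\to\infty$, this forces $t_+=\infty$. The lower bound gives $\liminf H_1\geq H_\infty$. Thus $A$ grows exponentially, and $\phi-\phi_\infty=O(1/A)$.

\emph{Step 5. The limit.} By (\ref{lin}), $C\Pi/(v\phi)^2=O(1/A)$. The constraint and the second equation of (\ref{X12}) become
\begin{equation}
2H_1H_2+H_2^2+B^{-2}=\Lambda+O(1/A),\qquad 2\dot{H}_2+3H_2^2+B^{-2}=\Lambda+O(1/A).
\label{late}
\end{equation}
The negative part of $H_2$ is integrable, so $B$ has a limit in $(0,\infty]$.

If $B\to\infty$, the second equation and $\liminf H_2\geq0$ give $H_2\to H_\infty$. Then $B^{-2}$ decays exponentially, and by (\ref{late}) so do $H_2-H_\infty$ and $H_1-H_\infty$. This is the de Sitter state.

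If the limit of $B$ is finite, $H_2$ is integrable and has bounded derivative, so $H_2\to0$. Then (\ref{late}) gives $B^{-2}\to\Lambda$, and (\ref{H1}) gives $H_1\to\sqrt{\Lambda}$. This is the Nariai state.

\emph{Step 6. Negative potential.} Suppose that $\phi_\infty\in I$ and $U(\phi_\infty)<0$. Then $\tau_+<\infty$, and eventually $W\leq-v^2/c$. By (\ref{est}), $X_2'\leq cv^{1-w}-v^2/c$ is bounded above, hence so is $B$. Next, $X_1'\leq c(v^{1-w}+B^2)-v^2/c$ is bounded above, hence so is $A$. All the terms in (\ref{X12}) are then bounded, and the solution extends. This contradiction completes (i) and (ii).

\emph{Step 7. The Nariai set.} Fix $\cN$ and $j$, and put $\zeta=A^{-1/2}$. In proper time, the variables $(H_1,H_2,B,\phi,\zeta)$ obey
\begin{gather*}
\dot{H}_1=\frac{U}{\phi}-\theta H_1+G_1,\qquad \dot{H}_2=\frac{U}{\phi}-\theta H_2-\frac{1}{B^2}+G_2,\\
\dot{B}=H_2B,\qquad \dot{\phi}=\frac{C\zeta^2}{B^2},\qquad \dot{\zeta}=-\frac12H_1\zeta,
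\end{gather*}
where the $G_i$ contain the matter and the $\dot\phi$ terms. By (\ref{est}) and (\ref{grad}), locally $G_i=O(\zeta^2)$ and their first derivatives are $O(\zeta)$. Setting $G_i=0$ for $\zeta\leq0$ therefore gives a $C^1$ vector field.

The Nariai states form a curve of stationary points, with eigenvalues $\sqrt{\Lambda}\,\{1,0,-\frac12,-2,-2\}$. We apply the centre-stable manifold theorem (\cite{shub}, Theorem III.7) to the time-one map. It says that the orbits which stay close to such a point lie on a $C^1$ manifold, whose codimension is the number of unstable eigenvalues, here one. Countably many of these neighbourhoods cover the curve. So the Nariai data lie in the preimages of countably many hypersurfaces under the maps of integer time, and they form a null set. Fubini's theorem in $(\cN,j)$ gives (iii).
\end{proof}

\subsection{Bianchi geometries}

The next theorem allows any direction of the tilt, and therefore vorticity. Unlike Wald's theorem, it does not assume initial expansion.

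\begin{theorem}\label{thB}
Consider the Bianchi types I--VII, or the LRS geometries with $k\leq0$. If $f$ is admissible, every solution ends in the de Sitter or the Kasner-like state. For any $f$, a solution with $\phi_\infty\in I$ and $U(\phi_\infty)>0$ ends in the de Sitter state.
\end{theorem}

\begin{proof}
We again restrict to a final interval where $U>0$ and $\lambda$ is bounded. All the terms in (\ref{X}) are nonnegative. Since $D^i\omega_i=-\chi(3c_1+\chi)h^{rr}$, (\ref{Rneg}) gives $|D^i\omega_i|\leq c|R|$. Hence $|\Pi'|\leq cX'$, and
\begin{equation}
|\Pi|\leq c(1+|X|).
\label{linB}
\end{equation}

Suppose that $X$ is bounded. Then $W$, $\cE$ and $\cR$ are integrable, and we must show that $\tau_+=\infty$. Otherwise $\phi_\infty\in I$, $\ln v$ is bounded, and $t_+$ is finite. By (\ref{C}) and (\ref{linB}), $\sigma$ and $E$ are bounded. So $h$, $h^{-1}$ and $\Theta$ are bounded. By (\ref{num}), $\ln\cN$ is bounded, then $\beta$, and then $\ln\rho$. The solution stays in a compact set on which the equations are regular, so it extends. This contradiction shows that it is Kasner-like.

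Suppose now that $X\to\infty$. Then eventually $(\ln W)'\geq X$, so $(\ln v)''\geq v/c$. By (\ref{blow}), $\tau_+<\infty$ and $\phi_\infty\in I$. From (\ref{X}), (\ref{C}) and (\ref{linB}),
\[
X'\leq3\left(W+\cE+\tfrac12\cR\right)\leq X^2+cX.
\]
Thus $(\ln X)'\leq X+c$, and $X\leq cv$. It follows that $v\to\infty$ while $\theta=X/(v\phi)$ stays bounded, so $t_+=\infty$.

Equation (\ref{X}) gives $\dot{\theta}\geq3\Lambda-\theta^2-o(1)$, so $\liminf\theta\geq3H_\infty$. Hence $1/v=O(e^{-5H_\infty t/2})$ and $\phi-\phi_\infty=O(1/v)$. We can now follow Wald's argument \cite{wald}, with error terms. Put $Y=\sigma^2+E/\phi-R/2\geq0$. Equations (\ref{C}) and (\ref{X}) give
\[
Y=\tfrac13\theta^2-\Lambda+O(1/v),\qquad \dot{\theta}\leq3\Lambda+2Y-\theta^2+O(1/v)=\Lambda-\tfrac13\theta^2+O(1/v).
\]
For $\delta=\theta-3H_\infty$ these imply $\delta\geq-c/v$ and $\dot{\delta}\leq-2H_\infty\delta+c/v$. So $\delta$ and $Y$ are $O(e^{-2H_\infty t})$. The norm of $\Theta^i{}_j-H_\infty\delta^i_j$ is therefore integrable, and $e^{-2H_\infty t}h_{ij}$ converges to a positive definite metric.
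\end{proof}

\subsection{Kasner-like attractors}

We now determine which Kasner-like states occur in the LRS geometries. Suppose that $\lambda\to\lambda_0$ at the end approached by $\phi$, which is $0$ for $C<0$ and $\infty$ for $C>0$. Define
\begin{equation}
\begin{aligned}
\ell_1&=2(s_1+2s_2)+(1+\lambda_0)C, &\qquad \ell_2&=(1-w)(s_1+2s_2)+C,\\
\ell_3&=2s_2+C, & \ell_4&=s_1+s_2+C,
\end{aligned}
\label{ell}
\end{equation}
where $\ell_4$ is omitted for $k=0$.

\begin{theorem}\label{thK}
Let $I=(0,\infty)$, and let $U$ have no zeros; either sign is allowed. Every Kasner-like LRS solution has all $\ell_m\leq0$. Conversely, every pair $(s_1,s_2)$ with all $\ell_m<0$ is the limit of a tilted solution. The initial data whose limits satisfy these strict inequalities form an open set.
\end{theorem}

\begin{proof}
Along a Kasner-like solution, the logarithms of $|W|$, $\phi v^{1-w}$, $\phi B^2$ and $|K|^{1/2}$, divided by $\tau$, tend to $\ell_1,\dots,\ell_4$. Integrability and (\ref{est}) force $\ell_m\leq0$.

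For the converse, choose $\cN$ and $j$ compatible with $C$ in (\ref{tilt}). Write (\ref{X12}) as $\mathbf{x}''=F(\tau,\mathbf{x})$ with $\mathbf{x}=(\ln A,\ln B)$. By (\ref{est}) and (\ref{grad}),
\[
|F|+|\partial_{\mathbf{x}}F|\leq c\,\mathcal{G},\qquad \mathcal{G}=|W|+|K|+\phi\,(v^{1-w}+B^2).
\]
If all $\ell_m<0$, then $\mathcal{G}\leq ce^{-\epsilon\tau}$ in the tube $|\mathbf{x}-\mathbf{s}\tau|\leq1$, for some $\epsilon>0$. For large $\tau_0$ the map
\[
\mathbf{y}\mapsto\int_\tau^\infty(\bar\tau-\tau)\,F\big(\bar\tau,\mathbf{s}\bar\tau+\mathbf{y}(\bar\tau)\big)\,d\bar\tau
\]
is then a contraction of the unit ball of bounded continuous functions on $[\tau_0,\infty)$. Its fixed point gives the solution $\mathbf{x}=\mathbf{s}\tau+\mathbf{y}$.

For openness, take a solution whose limit $\mathbf{s}$ satisfies the strict inequalities. Choose $\delta,\epsilon>0$ such that, at late times and for nearby values of $C$, the bound $|\mathbf{x}'-\mathbf{s}|\leq\delta$ implies both the strict inequalities for $\mathbf{x}'$ and $\mathcal{G}'\leq-\epsilon\mathcal{G}$. At a sufficiently late instant our solution satisfies
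\[
|\mathbf{x}'-\mathbf{s}|<\delta/2,\qquad c\,\mathcal{G}/\epsilon<\delta/2.
\]
The constant $c$ is locally uniform in $(\cN,j)$, so all nearby solutions satisfy these conditions too. For them, the later change of $\mathbf{x}'$ is less than $\delta/2$ as long as $\mathbf{x}'$ stays in the ball. So it never leaves the ball, and $\mathcal{G}$ is integrable.
\end{proof}

The region $\ell_m<0$ is never empty, since it contains $s_1=s_2\ll0$. To return to proper time, put $\kappa=s_1+2s_2+C$, which is the limit of $(\ln v\phi)'$. If $\kappa>0$, then $t_+=\infty$ and we set $T=t$. If $\kappa<0$, then $t_+<\infty$ and we set $T=t_+-t$. In both cases $T\sim v\phi/|\kappa|$, so
\begin{equation}
A=T^{p_1+o(1)},\quad B=T^{p_2+o(1)},\quad \phi=T^{1-p_1-2p_2+o(1)},\qquad p_i=\frac{s_i}{\kappa}.
\label{pow}
\end{equation}
This is the form of the vacuum power laws of \cite{pl}. Since $p_1+2p_2=1-C/\kappa\neq1$, the Kasner relations of STEGR fail for every tilted solution. Three cases are worth recording. Each persists under small changes of the data, by Theorem \ref{thK}.

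\begin{itemize}
\item \emph{Collapse.} For $s_1,s_2\ll0$ both scale factors vanish in finite proper time.

\item \emph{Big rip.} Let $C<0$, $\lambda_0>-1$ and $(s_1,s_2)=|C|(2\epsilon,\epsilon)$ with $\epsilon>0$ small. All $\ell_m$ and $\kappa$ are negative. Both scale factors and both Hubble rates diverge in finite proper time, and $H_1/H_2\to2$. This occurs for dust. It also occurs for $f=Q-2\Lambda_0+\epsilon Q^2$, however small the quadratic term, since there $\lambda_0=0$.

\item \emph{Anisotropic inflation.} Let $C<0$, $\lambda_0>1$, $w>0$ and $(s_1,s_2)=|C|(2\epsilon,\frac12(1-\epsilon))$ with $\epsilon>0$ small. All $\ell_m$ are negative and $\kappa=\epsilon|C|>0$. The expansion lasts forever, is accelerated in every direction, and does not isotropize. For example, take $f=Q^2$, $w=1/3$ and $(s_1,s_2,C)=(2,3,-7)$. Then $(\ell_1,\ell_2,\ell_3,\ell_4)=(-5,-\frac53,-1,-2)$, and
\begin{equation}
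A\propto t^2,\qquad B\propto t^3,\qquad \phi\propto t^{-7},\qquad \cosh\beta\propto t
\label{infl}
\end{equation}
as $t\to\infty$.
\end{itemize}

We compare these results with \cite{dip}, in the variables $\Sigma,x,y,z,\mu,\eta$ used there. The variable $x$ equals $\frac92C/\sqrt{X^2+3K}$. In a Kasner-like state $X$ is bounded and $K\to0$, so $x$ stays away from zero. All the stationary points listed in \cite{dip} have $x=0$, and so these attractors are not among them. The differential equations of \cite{dip} do in fact vanish on the whole surface
\[
\eta=\pm1,\qquad y=\mu=0,\qquad xz=\Sigma^2-1.
\]
The non-diagonal equation does not force $x=0$ there, because in normalized variables it contains the factor $AH$, which diverges when $\ell_3<0$ and $s_1+2s_2\neq0$.

The Kasner point $B_3$, the proposed attractor, has $x=0$, $\eta=-1$ and $\Sigma=1$. Convergence to it would mean $X\to-\infty$ with $(X_1,X_2)/|X|\to(\frac13,-\frac23)$. For a power-law potential of either sign, $\mathcal{G}$ would then decay exponentially and $X$ would be bounded. Hence \emph{no tilted solution converges to $B_3$}.

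\subsection{Conditions for isotropization}

Let $\lambda_-$ and $\lambda_+$ be the infimum and the supremum of $\lambda$.

\begin{theorem}\label{thdS}
Let $f$ be admissible. A solution ends in the de Sitter state if one of the following holds at some instant. Conditions containing $\lambda_\pm$ are required for both signs.
\begin{enumerate}
\item[(a)] The geometry is that of Theorem \ref{thB}, and
\[
6H+(1+\lambda_\pm)\dot{\phi}/\phi>-\sqrt{12U/\phi}.
\]
\item[(b)] The geometry is that of Theorem \ref{thB} with $\chi=0$, and $3(1-w)H+\dot{\phi}/\phi\geq0$.
\item[(c)] The geometry is Kantowski-Sachs, and
\[
UB^2\geq\phi,\qquad 2H_2+(\lambda_\pm-1)\dot{\phi}/\phi\geq0,\qquad 6H+(\lambda_\pm+1)\dot{\phi}/\phi\geq0.
\]
\end{enumerate}
In every geometry the de Sitter data form an open set.
\end{theorem}

\begin{proof}
Let the instant be $\tau=0$.

(a) Put $\nu=\min_\pm(1+\lambda_\pm)C$ and $y=\ln W(0)+\int_0^\tau(2X+\nu)\,d\tau$. Then $e^y\leq W$ and $y''=2X'\geq6e^y$. If the solution were Kasner-like, $e^y$ would be integrable on $[0,\infty)$. The convex function $y$ would then decrease to $-\infty$. So $y'^2-12e^y$ would be nonincreasing with a nonnegative limit, which gives $y'(0)\leq-\sqrt{12W(0)}$. After division by $v\phi$ this contradicts (a). Theorem \ref{thB} now applies.

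(b) Here $\cN$ is constant, and $\cE\geq\cN^{1+w}\phi v^{1-w}$ by (\ref{num}). The logarithmic derivative of this lower bound is $(1-w)X+C$, which is initially nonnegative and increases. So $\cE$ is not integrable on $[0,\infty)$, and Theorem \ref{thB} applies.

(c) We have $W/K=UB^2/\phi$ and $(\ln(W/K))'=2X_2+(\lambda-1)C$. Moreover $X_2'\geq M>0$ whenever $W\geq K$. By continuity, $X_2$ and $W/K$ increase strictly for all $\tau>0$. This excludes the Nariai state, in which $W/K\to1$. Since $X$ increases, the last condition makes $W$ nondecreasing, which excludes the Kasner-like state. Theorem \ref{thKS} now applies.

Finally, every de Sitter solution eventually satisfies (a) or (c) with strict inequalities. This gives openness.
\end{proof}

By (b), initially expanding class A solutions with increasing $\phi$ isotropize for every admissible $f$. For decreasing $\phi$ the answer depends on $f$.

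\begin{corollary}
Let $f\propto|Q|^\alpha$ have positive potential. Every initially expanding tilted Bianchi I solution ends in the de Sitter state if and only if $1/2\leq\alpha<1$.
\end{corollary}

\begin{proof}
The stated range is $\lambda\leq-1$. In this range we apply (b) if $C>0$ and (a) if $C<0$. For $\lambda>-1$, the big rip solutions with $k=0$, started at a late time, expand in every direction and do not isotropize.
\end{proof}

The equations are invariant under time reversal. Hence Bianchi I data with
\[
|6H+(1+\lambda_\pm)\dot{\phi}/\phi|<\sqrt{12U/\phi}
\]
satisfy (a) in both directions of time. This open set contains all data with $H=0$ and small $\dot{\phi}$. Its solutions are tilted universes that bounce, without singularity, from a contracting to an expanding de Sitter phase. For nonsingular isotropic solutions see \cite{ayu}.

\subsection{Extreme limit}

In the LRS geometries the fate of the tilt follows from (\ref{tilt}). Since $w<1$, $|\beta|$ is an increasing function of $v^w/A$ with range $(0,\infty)$.

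\begin{itemize}
\item In the de Sitter state $v^w/A$ is asymptotic to a multiple of $e^{(3w-1)H_\infty t}$. The tilt decays for $w<1/3$ and tends to a nonzero constant for $w=1/3$. For $w>1/3$ it becomes extreme, with $\cosh\beta\propto e^{(3w-1)H_\infty t/(1-w)}$. The threshold is that of General Relativity \cite{ge,fmo}.

\item In the Nariai state $v^w/A\propto A^{w-1}$, so the tilt always decays.

\item In the Kasner-like state the tilt becomes extreme if $s_1<w(s_1+2s_2)$, and it decays if the opposite strict inequality holds.
\end{itemize}

None of the extreme-tilt points found in \cite{dip} is an attractor. Theorem \ref{thK} shows that extreme tilt is nevertheless reached from an open set of data even for dust, namely in the collapsing solutions with $s_1<0$. It is also reached in the inflating solutions such as (\ref{infl}). Table \ref{tab1} collects the results.

\begin{table}[tbp]
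\centering
\caption{End states of the tilted Kantowski-Sachs model for admissible $f$.}
\begin{tabular}{ccccc}\hline\hline
\textbf{State} & $\phi_\infty$ & \textbf{STEGR} & \textbf{Extreme tilt} & \textbf{Initial data}\\\hline
de Sitter & in $(0,\infty)$ & Yes & for $w>1/3$ & Open set\\
Nariai & in $(0,\infty)$ & Yes & No & Measure zero\\
Kasner-like & $0$ or $\infty$ & No & for $s_1<w(s_1+2s_2)$ & Open set where $\ell_m<0$\\\hline\hline
\end{tabular}
\label{tab1}
\end{table}

\section{Conclusions}
\label{sec6}

In the dipole model the momentum of the fluid fixes the constant $v\dot{\phi}$, so $f_Q$ is monotone. For admissible $f$, its limit decides the fate of the universe. If $f_Q$ converges to a positive number, STEGR is recovered with the cosmological constant $U/\phi$, and almost every such solution is asymptotically de Sitter. Otherwise the potential, the matter and the spatial curvature drop out of the evolution equations, and the solution tends to a Kasner-like state outside STEGR.

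Both outcomes occur for open sets of Kantowski-Sachs data. The cosmological principle is therefore an attractor of the model, but not a global one, and a large initial expansion rate does not guarantee it. Theorem \ref{thdS} gives conditions that do.

Some questions are not settled here. We have not classified the solutions with negative potential, nor those in which $\phi$ tends to a zero of $U$. The region of Kasner-like exponents was determined only in the LRS geometries, and only up to its boundary. Our results concern the connection (\ref{con}) and not the second Kantowski-Sachs family \cite{drpc,mil}. Stability is understood within the homogeneous models considered, so it has no bearing on the ghost and strong coupling problems of $f(Q)$-gravity \cite{ghost}.

\end{document}
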